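\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}

\newcommand{\mC}{\mathcal{C}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\NN}{\mathbb{N}}
\newcounter{claimno}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{claimno}\noindent(\theclaimno) \emph{#1}\par\medskip}

\newcommand{\mainstatement}{Let $s\geq 2$, and let $\mC$ be a hereditary class of $K_{2,s}^\circ$-free graphs that is not $\chi$-bounded. Then the following hold for all $c,d,h\in\NN$ and every rooted tree $T$.
\begin{itemize}
\item[(a)] For some $t\in\NN$, the $t$-sparse graphs in $\mC$ have unbounded chromatic number.
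\item[(b)] Some $G\in\mC$ has an induced subgraph $L$ with $\chi(L)>c$ such that every induced subgraph $H$ of $L$ on at most $h$ vertices extends to an induced $H\circ T$ in $G$.
\item[(c)] $\mC$ contains $H\circ T$ for some graph $H$ of minimum degree at least $d$ and girth at least six.
\end{itemize}}

\title{Coronas in graphs of large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{corona} of a graph is obtained by attaching a pendant vertex to each of its vertices, and an \emph{$n$-sun} is the corona of an $n$-cycle. We prove that every graph of bounded clique number and sufficiently large chromatic number has an induced subgraph that either is a $4$-sun, or has large chromatic number and no induced $4$-cycle. More generally, a hereditary class omitting the corona of $K_{2,s}$ is $\chi$-bounded if and only if, for every $t$, its members with no $K_{t,t}$ subgraph have bounded chromatic number. This fails for the corona of $K_{3,3}$.

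It follows that graphs of bounded clique number and large chromatic number with no induced corona of $K_{2,s}$ contain an induced subdivision of any given graph, with any given tree attached at every vertex. The case of a cycle answers two questions of Trotignon. Also, in the absence of short suns, bounded clique number and large chromatic number force an induced subgraph of large girth and large chromatic number.
\end{abstract}

\maketitle

\section{Introduction}

We write $\NN$ for the positive integers. Graphs are simple, and they are finite except in Section~\ref{sec:orbits}. We identify a set of vertices with the subgraph it induces. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$, and \emph{$t$-sparse} if it has no subgraph, induced or not, isomorphic to $K_{t,t}$. A class is \emph{hereditary} if it is closed under taking induced subgraphs, and \emph{$\chi$-bounded} if the chromatic number $\chi$ of its members is at most a function of their clique number $\omega$.

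The \emph{corona} $H^\circ$ of a graph $H$ arises from $H$ by giving each vertex a new neighbor of degree one. More generally, for a rooted tree $T$, we form $H\circ T$ by making each vertex of $H$ the root of its own copy of $T$. The graph $C_3^\circ$ is the \emph{net}, and for $n\geq4$, the graph $C_n^\circ$ is the \emph{$n$-sun}. Our starting point is the following pair of questions.

\begin{problem}[Trotignon; see \cite{HS}]\label{prb:trotignon}
Do triangle-free graphs with no induced sun have bounded chromatic number? Is the class of graphs with no induced net or sun $\chi$-bounded?
\end{problem}

Hajebi and Spirkl \cite{HS} gave positive answers under the stronger assumptions that the $4$-sun minus a leaf is excluded and, for the second question, the net minus a leaf as well. They suggested that it may be enough to exclude the $4$-sun and the long suns, and that the net may be irrelevant. The $4$-sun cannot be spared, because shift graphs are triangle-free, have unbounded chromatic number, and contain no other sun.

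We determine what excluding the $4$-sun does on its own. As far as $\chi$-boundedness is concerned, it is the same as excluding the $4$-cycle:

\begin{theorem}\label{thm:headline}
For all $c,k\in\NN$, every $4$-sun-free graph with clique number at most $k$ and sufficiently large chromatic number has a $C_4$-free induced subgraph with chromatic number more than $c$.
\end{theorem}

General graphs are very far from having this property: there are triangle-free graphs of arbitrarily large chromatic number in which all subgraphs with no $4$-cycle, induced or not, are $3$-colorable (see \cite{NW}). Since $C_4=K_{2,2}$, Theorem~\ref{thm:headline} is a special case of our main result:

\begin{theorem}\label{thm:main}
\mainstatement
\end{theorem}

Since $t$-sparse graphs have clique number less than $2t$, part (a) characterizes the $\chi$-bounded hereditary classes of $K_{2,s}^\circ$-free graphs. Part (b) gives Theorem~\ref{thm:headline}, and also the next result. Without the assumption on nets and suns, one cannot even obtain a triangle-free induced subgraph of large chromatic number \cite{CHMS}.

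\begin{corollary}\label{cor:girth}
Let $c,k\in\NN$ and $g\geq4$. Let $G$ be net-free and $n$-sun-free for $4\leq n\leq g$, with $\omega(G)\leq k$. If $\chi(G)$ is sufficiently large, then $G$ has an induced subgraph with girth more than $g$ and chromatic number more than $c$.
\end{corollary}

From part (c) and a theorem of K\"uhn and Osthus \cite{KO}, we obtain:

\begin{corollary}\label{cor:subdivision}
Let $s\geq2$, let $F$ be a graph and let $T$ be a rooted tree. The class of graphs that are $K_{2,s}^\circ$-free and $(F'\circ T)$-free for every subdivision $F'$ of $F$ is $\chi$-bounded.
\end{corollary}

Taking $s=2$, $F=C_\ell$ and $T=K_2$ answers both parts of Problem~\ref{prb:trotignon}, with both of the strengthenings suggested in \cite{HS}. Taking $F=K_1$ shows that the Gy\'arf\'as--Sumner conjecture, that excluding an induced tree gives a $\chi$-bounded class, holds for $K_{2,s}^\circ$-free graphs. We do not prove that conjecture in general. It is known for $t$-sparse graphs (R\"odl; see \cite{KP}), and the best general bound we know of in the literature is polylogarithmic in the number of vertices \cite{BB}. Taking $T=K_1$ gives Scott's conjecture on induced subdivisions \cite{Scott} for $K_{2,s}^\circ$-free graphs. That conjecture is false in general \cite{Pawlik}, and Burling graphs were recently shown to be the only obstruction \cite{Walczak}. The case $T=K_1$ can also be deduced from the latter result by finding $K_{2,s}^\circ$ in a Burling graph.

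Finally, the graphs $K_{a,b}$ that can play the role of $K_{2,s}$ in Theorem~\ref{thm:main} are exactly those with $\min\{a,b\}\leq2$:

\begin{theorem}\label{thm:sharp}
There is a hereditary class of triangle-free graphs of unbounded chromatic number whose $t$-sparse members are $2t$-colorable for every $t$, and which contains no corona of a graph of minimum degree at least three. In particular, its members are $K_{3,3}^\circ$-free.
\end{theorem}

The proof of Theorem~\ref{thm:main} is based on minimum dominating sets, whose vertices have private neighbors that no few other vertices can dominate (Section~\ref{sec:rays}). The vertices with many neighbors in such a set are colored in Section~\ref{sec:eclipses}. For those with few neighbors, we compare many dominating sets at once (Section~\ref{sec:orbits}). That step uses ultrafilters, so we obtain no explicit bounds. Section~\ref{sec:coronas} deals with $t$-sparse graphs, and Section~\ref{sec:end} proves all the results above.

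\section{Rays}\label{sec:rays}

We fix an integer $s\geq2$ from now on. For a vertex $v$, let $N(v)$ be its set of neighbors. For a set $W$, let $N[W]$ consist of $W$ and all vertices with a neighbor in $W$. A set $D$ is \emph{dominating} in $G$ if $N[D]=V(G)$. Two disjoint sets are \emph{complete} to each other if all edges between them are present. An \emph{induced matching from $A$ to $Q$} is a list of edges $a_1q_1,\ldots,a_nq_n$, with $a_r\in A$ and $q_r\in Q$, whose $2n$ ends are distinct and span no other edge. We denote Ramsey numbers by $R(\cdot,\cdot)$.

We will use two standard facts. The first follows by greedy coloring, and extends to infinite digraphs by compactness.

\begin{observation}\label{obs:digraph}
The vertices of a loopless digraph with all out-degrees at most $d$ can be colored with $2d+1$ colors so that the ends of each arc have different colors.
\end{observation}

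\begin{observation}\label{obs:transversal}
For all $h,t\in\NN$ there exists $m=m(h,t)$ as follows. Suppose we are given at most $h$ pairwise disjoint sets of at least $m$ vertices each, and no $t$ vertices of one set are complete to $t$ vertices of another. Then some stable set contains a vertex from each of them.
\end{observation}

Indeed, shrink each set to size $m$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem, there are $o(m^2)$ edges between any two of them, so a random choice works for large $m$.

Let $Y,D$ be disjoint sets of vertices. For $v\in Y$, we call $I(v)=N(v)\cap D$ the \emph{shadow} of $v$. The pair $(Y,D)$ is a \emph{$t$-eclipse} if:
\begin{itemize}
\item[(E1)] for every induced matching $ap,a'p'$ from $Y$ to $Y\cup D$, fewer than $t$ vertices of $I(a)\cap I(a')$ are non-adjacent to both $p$ and $p'$; and
\item[(E2)] for all $u,v\in Y$, possibly equal, no $t$ vertices of $I(u)$ are complete to $t$ vertices of $I(v)$.
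\end{itemize}
Both properties survive when $Y$ is replaced by a subset. In this section we show that minimum dominating sets give eclipses:

\begin{theorem}\label{thm:rays}
For every $k\in\NN$ there exists $t\in\NN$ as follows. Let $G$ be $K_{2,s}^\circ$-free with $\omega(G)\leq k$, and let $D$ be a dominating set of minimum cardinality. Then $D$ is $t$-sparse and $(V(G)\setminus D,D)$ is a $t$-eclipse.
\end{theorem}

\begin{proof}
Let $n=R(k+1,R(k+1,s))$ and $t=5n$.

\sta{\label{st:rays}Let $W\subseteq V(G)$ with $|W|\leq4$, and let $A\subseteq D\cap N[W]$ with $|A|\geq t$. Then there is an induced matching $a_1q_1,\ldots,a_sq_s$ from $A$ to $V(G)\setminus(D\cup N[W])$ such that no $q_r$ has a neighbor in $D\setminus A$.}

Choose disjoint $5$-subsets $A_1,\ldots,A_n$ of $A$. Since $(D\setminus A_r)\cup W$ is smaller than $D$, there is a vertex $q_r\notin N[(D\setminus A_r)\cup W]$. As $A_r\subseteq N[W]$, we have $q_r\notin D$. So $q_r$ has a neighbor $a_r\in A_r$, and none in $D\setminus A_r$. Applying Ramsey's theorem to the vertices $a_r$ and then to the vertices $q_r$ gives \eqref{st:rays}.

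\sta{\label{st:common}For every induced matching $ap,a'p'$ in $G$, fewer than $t$ vertices of $D$ are adjacent to both $a,a'$ and to neither of $p,p'$.}

Otherwise, apply \eqref{st:rays} to the set of these vertices, with $W=\{a,a',p,p'\}$. The resulting matching together with $W$ induces $K_{2,s}^\circ$. So \eqref{st:common} holds.

\medskip
Now (E1) follows from \eqref{st:common}. Suppose that $t$-subsets $A,B$ of $D$ are complete to each other. Apply \eqref{st:rays} to $A$, with $W$ a single vertex of $B$. Then $a_1q_1,a_2q_2$ and the vertices of $B$ violate \eqref{st:common}. Hence $D$ is $t$-sparse, which implies (E2).
\end{proof}

\section{Eclipses}\label{sec:eclipses}

A hereditary class $\mC$ of $K_{2,s}^\circ$-free graphs is \emph{tame} if:
\begin{itemize}
\item there exists $\tau\in\NN$ such that $\chi(N(v))\leq\tau$ for all $G\in\mC$ and $v\in V(G)$; and
\item for every $t$, the $t$-sparse graphs in $\mC$ have bounded chromatic number.
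\end{itemize}
The members of $\mC$ then have clique number at most $k=\tau+1$. We show next that an eclipse with large shadows is easy to color.

\begin{theorem}\label{thm:eclipse}
Let $\mC$ be tame and let $t\in\NN$. There exist $M=M(t)$ and $c=c(t)$ such that $\chi(Y)\leq c$ whenever $(Y,D)$ is a $t$-eclipse in a member of $\mC$ and $|I(v)|\geq M$ for all $v\in Y$.
\end{theorem}

Put $e=t^3+t$. The lemma below says in particular that the shadows of non-adjacent vertices are nearly nested or nearly disjoint.

\begin{lemma}\label{lem:nested}
Let $(Y,D)$ be a $t$-eclipse, and let $a,a'\in Y$ be distinct and non-adjacent. Write $B=I(a)\cap I(a')$, $P=I(a)\setminus I(a')$ and $P'=I(a')\setminus I(a)$.
\begin{itemize}
\item[(a)] If $p'\in Y\cup D$ is adjacent to $a'$ and not to $a$, then one of $B,P$ contains fewer than $t^2$ non-neighbors of $p'$.
\item[(b)] One of $B,P,P'$ has fewer than $e$ vertices.
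\end{itemize}
\end{lemma}

\begin{proof}
If (a) fails, choose sets $B_0\subseteq B$ and $P_0\subseteq P$ of non-neighbors of $p'$ with $|B_0|=t^2$ and $|P_0|=t$. For each $p\in P_0$, the edges $ap,a'p'$ form an induced matching, so $p$ has at most $t-1$ non-neighbors in $B_0$ by (E1). Hence $t$ vertices of $B_0$ are complete to $P_0$, contrary to (E2).

If (b) fails, then $|P'|\geq2t$. By (a), there are $t$ vertices of $P'$ that each have fewer than $t^2$ non-neighbors in the same one of $B,P$. They are complete to at least $e-t^3=t$ vertices of $I(a)$, again contrary to (E2).
\end{proof}

The next proof borrows two ideas. One is to color a digraph recording which vertices have many neighbors in which fixed sets, as in the template method \cite{GST,KP}. The other, used in \cite{HS}, is that neighborhoods in a vertex-critical graph are not nested.

\begin{proof}[Proof of Theorem~\ref{thm:eclipse}]
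Let $M=m(s+2,t)+(2s+7)e$. In this proof, ``bounded'' means bounded in terms of $\mC$ and $t$.

Go through the vertices $v\in Y$ in order of non-increasing $|I(v)|$, designating some of them as \emph{leaders}. If some earlier leader $u$ is non-adjacent to $v$ and satisfies $|I(u)\cap I(v)|\geq e$, choose one and set $\rho(v)=u$. Otherwise, make $v$ a leader and set $\rho(v)=v$. Then:
\begin{itemize}
\item two leaders whose shadows share at least $e$ vertices are adjacent; and
\item every $v\in Y$ is non-adjacent to $\rho(v)$, and $|I(v)\setminus I(\rho(v))|<e$.
\end{itemize}
The last inequality follows from Lemma~\ref{lem:nested}(b), since $|I(v)|\leq|I(\rho(v))|$.

\sta{\label{st:fibre}For every leader $u$, we have $\chi(\rho^{-1}(u))\leq7e\tau$.}

Fix $Z\subseteq I(u)$ with $|Z|=e$. The vertices with a neighbor in $Z$, among them $u$, can be colored with $e\tau$ colors. Let $X$ be the rest of $\rho^{-1}(u)$, and let $v,w\in X$ be adjacent. The set $Z\subseteq I(u)\setminus I(v)$ consists of non-neighbors of $w$. So Lemma~\ref{lem:nested}(a), with $(a,a',p')=(u,v,w)$, gives $|(I(u)\cap I(v))\setminus I(w)|<e$. Hence $|I(v)\setminus I(w)|<2e$, and likewise $|I(w)\setminus I(v)|<2e$.

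Split $X$ into two parts by the parity of $\lfloor|I(v)|/(2e)\rfloor$, and let $Q$ be a component of either part. This integer is constant on $Q$, so the shadows of any two vertices of $Q$ differ in size by less than $2e$. Fix $x\in Q$. We show that $|I(x)\setminus I(w)|<3e$ for all $w\in Q$, by induction on the distance from $x$ to $w$ in $Q$. This is clear at distance at most one. Otherwise, the inductive hypothesis for a neighbor of $w$ gives $|I(x)\setminus I(w)|<5e$, and so $|I(x)\cap I(w)|\geq e$. By Lemma~\ref{lem:nested}(b), one of $I(x)\setminus I(w)$ and $I(w)\setminus I(x)$ has size less than $e$, and hence both have size less than $3e$.

Thus every vertex of $Q$ has a neighbor among any $3e$ fixed vertices of $I(x)$, and $\chi(Q)\leq3e\tau$. Claim \eqref{st:fibre} follows.

\medskip
Call $v\in Y$ \emph{total} if $|I(\rho(v))\setminus I(v)|<3e$, and \emph{partial} otherwise. Leaders are total. We color the total vertices first.

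For each leader $u$, fix $J(u)\subseteq I(u)$ with $|J(u)|=M$. Draw an arc from $u$ to another leader $u'$ if $|J(u)\cap I(u')|\geq e$. The leaders whose shadows contain a given $e$-set form a clique, so all out-degrees are at most $k\binom Me$. By Observation~\ref{obs:digraph} and \eqref{st:fibre}, the total vertices are covered by boundedly many sets of the form
$$W=\bigcup_{u\in U}W_u,$$
where $U$ is a set of leaders spanning no arc, and each $W_u$ is a stable set of total vertices in $\rho^{-1}(u)$. Fix such a set $W$. We call the sets $W_u$ its \emph{cells}, and we call a subset of $W$ a \emph{transversal} if it has at most one vertex in each cell. For each $u\in U$, every vertex of $W_u$ has fewer than $3e$ non-neighbors in $J(u)$, and every vertex of $W\setminus W_u$ has fewer than $2e$ neighbors in $J(u)$.

\sta{\label{st:cells}Every transversal is $K_{2,s}$-free, and there is no induced matching of size two from a cell to $W$.}

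Suppose that a transversal $S$ induces $K_{2,s}$. For $v\in S\cap W_u$, let $A_v$ be the set of vertices in $J(u)$ whose unique neighbor in $S$ is $v$. These sets are pairwise disjoint, and $|A_v|\geq M-3e-2e(s+1)\geq m(s+2,t)$. By (E2) and Observation~\ref{obs:transversal}, $S$ extends to an induced $K_{2,s}^\circ$, which is impossible.

Next, suppose that $ap,a'p'$ is an induced matching from $W_u$ to $W$. Since $W_u$ is stable, $p,p'\notin W_u$. So at least $M-10e\geq t$ vertices of $J(u)$ are adjacent to both $a,a'$ and to neither of $p,p'$. This violates (E1), and \eqref{st:cells} follows.

\sta{\label{st:total}$\chi(W)$ is bounded.}

By shrinking the cells, we may assume that deleting any vertex of $W$ lowers its chromatic number. Then for all distinct non-adjacent $a,a'\in W$, some vertex of $W$ is adjacent to $a'$ and not to $a$; otherwise $a'$ could take the color of $a$.

A vertex of $W$ \emph{splits} a cell if it has both a neighbor and a non-neighbor there. Let $r=R(k+1,s)$, and suppose that $W_u$ is split by vertices from $r$ different cells. Then there is a stable transversal $\{p_1,\ldots,p_s\}$ of vertices splitting $W_u$. By \eqref{st:cells}, their sets of neighbors in $W_u$ form a chain under inclusion. Hence some $a\in W_u$ is adjacent to all of them, and some $a'\in W_u$ to none. Choose $p'\in W$ adjacent to $a'$ and not to $a$. By \eqref{st:cells}, $p'$ is adjacent to each of $p_1,\ldots,p_s$. Since cells are stable, $\{a,p',p_1,\ldots,p_s\}$ is a transversal inducing $K_{2,s}$, contrary to \eqref{st:cells}.

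By Observation~\ref{obs:digraph}, we can therefore divide the cells into boundedly many groups so that no cell is split by a vertex from its own group. Between two cells in the same group, either all edges or no edges are present. So the union of a group has the same chromatic number as some transversal. Transversals are $K_{2,s}$-free with clique number at most $k$, and hence are $r$-sparse. As $\mC$ is tame, we obtain \eqref{st:total}.

\medskip
So the set of total vertices, and in particular the set of leaders, has bounded chromatic number.

\sta{\label{st:partial}If $v,w$ are adjacent partial vertices, then $\rho(v)$ and $\rho(w)$ are equal or adjacent.}

Suppose that $u=\rho(v)$ and $u'=\rho(w)$ are distinct and non-adjacent. Then $|I(u)\cap I(u')|<e$, and so $w$ has fewer than $2e$ neighbors in $I(u)$. Both $I(u)\cap I(v)$ and $I(u)\setminus I(v)$ have at least $3e$ vertices. Lemma~\ref{lem:nested}(a), with $(a,a',p')=(u,v,w)$, shows that $w$ is adjacent to $u$. But $u$ has fewer than $e$ neighbors in $I(u')$, so the same argument with $(a,a',p')=(u',w,u)$ shows that $u$ is adjacent to $u'$. This contradiction establishes \eqref{st:partial}.

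\medskip
By \eqref{st:fibre} and \eqref{st:partial}, the chromatic number of the set of partial vertices is at most $7e\tau$ times that of the set of leaders. Hence $\chi(Y)$ is bounded.
\end{proof}

\section{Orbits}\label{sec:orbits}

This section is devoted to the following.

\begin{theorem}\label{thm:tame}
Every tame class has bounded chromatic number.
\end{theorem}

Throughout the section, suppose that $\mC$ is a counterexample. Let $G$ be the disjoint union of a sequence of graphs in $\mC$, called its \emph{pieces}, whose chromatic numbers tend to infinity. Then $G$ is $K_{2,s}^\circ$-free. We fix a linear order on $V(G)$.

The sets of finite chromatic number form a proper ideal on $V(G)$, so there is an ultrafilter $\mU$ on $V(G)$ containing none of them. Write $\mU=\{X_i:i\in\mathcal I\}$. The sets $\{i:X_i\subseteq X\}$, for $X\in\mU$, have the finite intersection property; fix an ultrafilter on $\mathcal I$ containing them all. The words ``almost all'', applied to vertices or to indices, refer to these two ultrafilters.

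For each index $i$, take a minimum dominating set of the intersection of $X_i$ with each piece, and let $D_i$ be the union of these sets. By Theorem~\ref{thm:rays} and tameness, $\chi(D_i)$ is finite. By Theorems~\ref{thm:rays} and~\ref{thm:eclipse}, there exists $M$, independent of $i$, such that the set of vertices of $X_i\setminus D_i$ with at least $M$ neighbors in $D_i$ has finite chromatic number. Hence almost all vertices have between $1$ and $M$ neighbors in $D_i$. Dividing $D_i$ into finitely many stable sets, we find a stable set $Z_i\subseteq X_i$ and $\kappa_i\in\{1,\ldots,M\}$ such that almost all vertices have exactly $\kappa_i$ neighbors in $Z_i$. Almost all indices have the same value $\kappa_i=\kappa$, and we discard the others.

Write $S_i(y)=N(y)\cap Z_i$. When $|S_i(y)|=\kappa$, we list its elements in order as $f_i^1y,\ldots,f_i^\kappa y$. (Otherwise, put $f_i^\alpha y=y$.) For each $i$, there is a set $P_i\in\mU$ such that:
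\begin{itemize}
\item $P_i\cap Z_i=\varnothing$, and $|S_i(y)|=\kappa$ for all $y\in P_i$; and
\item any two vertices of $P_i$ with the same value of $S_i$ are non-adjacent.
\end{itemize}
Indeed, the vertices with a given non-empty value of $S_i$ have a common neighbor. Color each such set properly with the same $\tau$ colors, and keep the color that almost all vertices receive.

A statement holds \emph{for generic $(i_1,\ldots,i_r,y)$} if it is true that for almost all $i_1$, for almost all $i_2$, and so on, it holds for almost all $y$. The order of the indices matters, and $y$ may be absent. We will use three rules.
\begin{itemize}
\item[(G1)] A finite conjunction of generic statements is generic. If a finite disjunction is generic, then so is one of its terms. Unused indices may be inserted anywhere or removed.
\item[(G2)] If $\Phi(i_1,\ldots,i_r,y)$ is generic, then for generic $(i_1,\ldots,i_r,j)$ it holds for \emph{every} $y\in Z_j$. In particular, $\Phi(i_1,\ldots,i_r,f_j^\alpha y)$ holds for generic $(i_1,\ldots,i_r,j,y)$.
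\item[(G3)] Given finitely many generic statements and $N\in\NN$, there are indices $i_0,\ldots,i_N$ and a set $Y\in\mU$ such that each statement holds whenever its indices form a subsequence of $(i_0,\ldots,i_N)$ and $y\in Y$.
\end{itemize}
Rule (G1) holds because we are using ultrafilters, and (G2) because each $X\in\mU$ includes $Z_j$ for almost all $j$. For (G3), choose the indices one at a time; each choice is subject to finitely many conditions, each met by almost all indices.

Say that $\alpha\in\{1,\ldots,\kappa\}$ is \emph{steady} if
$$S_h(f_i^\alpha y)=S_h(f_j^\alpha y)\quad\text{for generic }(h,i,j,y).$$
We need three lemmas about this notion.

\begin{lemma}\label{lem:steady}
Some $\alpha$ is steady.
\end{lemma}

\begin{proof}
Suppose that none is, and let $n=s+4\kappa$. By the Erd\H{o}s--Rado sunflower lemma and Ramsey's theorem, there exists $r$ with the following property. If each of $r$ vertices has exactly $\kappa$ neighbors in a stable set $Z$, and no $\kappa+1$ of them have the same neighbors in $Z$, then there is an induced matching of size $n$ from these vertices to $Z$. Let $t=(\kappa+2)^2r$, and let $N=M(t)$ be as in Theorem~\ref{thm:eclipse}.

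By (G1)--(G3), there are indices, which we rename $0,\ldots,N$, and a set $Y\in\mU$ such that:
\begin{itemize}
\item $Y\subseteq P_i$ for $0\leq i\leq N$, and $Z_j\subseteq P_i$ for $0\leq i<j\leq N$; and
\item $S_0(f_i^\alpha y)\neq S_0(f_j^\alpha y)$ for all $y\in Y$, all $\alpha$, and $1\leq i<j\leq N$.
\end{itemize}
In particular, $Y,Z_0,\ldots,Z_N$ are pairwise disjoint. Let $D=Z_1\cup\cdots\cup Z_N$. Every vertex of $Y\cup D$ has exactly $\kappa$ neighbors in $Z_0$. For $y\in Y$, the shadow $I(y)=N(y)\cap D$ has $N\kappa$ vertices, and no $\kappa+1$ of them have the same value of $S_0$. So there is an induced matching of size $n$ from any $r$ vertices of a shadow to $Z_0$. We show that $(Y,D)$ is a $t$-eclipse.

Suppose that (E1) fails for $ap,a'p'$. Take an induced matching of size $n$ from the $t$ offending vertices to $Z_0$. At most $4\kappa$ of its ends in $Z_0$ have a neighbor in $\{a,a',p,p'\}$. Any $s$ of its other edges, together with $a,a',p,p'$, induce $K_{2,s}^\circ$, a contradiction.

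Suppose that (E2) fails, so $t$-sets $A\subseteq I(u)$ and $B\subseteq I(v)$ are complete to each other. Take an induced matching $a_1p_1,\ldots,a_{\kappa+2}p_{\kappa+2}$ from $A$ to $Z_0$. Each vertex of $B$ is non-adjacent to two of $p_1,\ldots,p_{\kappa+2}$, so we may assume that $r$ vertices of $B$ are non-adjacent to $p_1,p_2$. Take an induced matching of size $n$ from these $r$ vertices to $Z_0$. Its ends in $Z_0$ are distinct from and non-adjacent to $p_1,p_2$, and at most $2\kappa$ of them are adjacent to $a_1$ or $a_2$. Again we find an induced $K_{2,s}^\circ$, a contradiction.

Now Theorem~\ref{thm:eclipse}, applied in each piece, shows that $\chi(Y)$ is finite. This is impossible, since $Y\in\mU$.
\end{proof}

The next lemma provides a steady $\alpha$ whose short orbits are induced paths.

\begin{lemma}\label{lem:induced}
There is a steady $\alpha$ such that, writing $g_i=f_i^\alpha$, neither $g_ig_jy$ nor $g_ig_jg_ly$ is adjacent to $y$, for generic $(i,j,l,y)$.
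\end{lemma}

\begin{proof}
We can fix indices $h_0,i_0$ so that the functions $\lambda(y)=S_{h_0}(y)$ and $\lambda^\beta(y)=\lambda(f_{i_0}^\beta y)$ satisfy
$$\lambda(f_j^\beta y)=\lambda^\beta(y)\quad\text{for every steady $\beta$ and generic $(j,y)$.}$$
Generically, $y$ and $f_j^\beta y$ are adjacent vertices of $P_{h_0}$. So for steady $\beta$, we have $\lambda^\beta(y)\neq\lambda(y)$ for almost all $y$.

Order the finite subsets of $Z_{h_0}$ linearly. By Lemma~\ref{lem:steady} and (G1), after reversing this order if necessary, there is a steady $\alpha$ such that almost all $y$ satisfy
$$\lambda^\alpha(y)>\lambda(y)\qquad\text{and}\qquad\lambda^\alpha(y)\geq\lambda^\beta(y)\ \text{ for every steady }\beta.$$
Let $g_i=f_i^\alpha$. Generically $\lambda(g_jy)=\lambda^\alpha(y)>\lambda(y)$. So by (G2), for generic $(i,j,l,y)$,
$$\lambda(g_ig_jy)>\lambda(g_jy)=\lambda^\alpha(y)\qquad\text{and}\qquad\lambda(g_ig_jg_ly)>\lambda(g_jg_ly)>\lambda^\alpha(y).$$

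Let $x$ stand for one of the expressions $g_jy$ and $g_jg_ly$, and suppose that $g_ix$ is generically adjacent to $y$. Since $g_ix\in Z_i$ generically, there exists $\beta$ such that $g_ix=f_i^\beta y$ generically. For generic $(h,i,i',j,l,y)$, the steadiness of $\alpha$ and (G2) give
$$S_h(f_i^\beta y)=S_h(g_ix)=S_h(g_{i'}x)=S_h(f_{i'}^\beta y).$$
So $\beta$ is steady. But generically $\lambda^\beta(y)=\lambda(g_ix)>\lambda^\alpha(y)$, against the choice of $\alpha$.
\end{proof}

We keep this $\alpha$ and the maps $g_i$. The third lemma turns large chromatic number into branching.

\begin{lemma}\label{lem:branch}
For generic $(i,j,m)$, the following hold for all $X\in\mU$ and $n\in\NN$.
\begin{itemize}
\item[(a)] There are $n$ vertices $y\in X$ for which the sets $S_i(y)$ are all equal and the vertices $g_jy$ are all distinct.
\item[(b)] There are $n$ vertices $y\in X$ for which the sets $S_i(g_my)$ are all equal and the vertices $g_jg_my$ are all distinct.
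\end{itemize}
\end{lemma}

\begin{proof}
We use two further indices $j',m'$. For (a), let $x=x'=y$. For (b), let $x=g_my$ and $x'=g_{m'}y$. In both cases, steadiness and (G2) show that for generic $(i,j,m,j',m',y)$, we have $S_i(x')=S_i(x)$, $S_j(x')=S_j(x)$ and $S_i(g_{j'}x')=S_i(g_jx')$. Hence, generically,
\begin{equation}\tag{$*$}\label{eq:shift}
\big(S_i(x'),S_i(g_{j'}x')\big)=\big(S_i(x),S_i(g_jx)\big).
\end{equation}

Fix $(i,j,m)$ such that \eqref{eq:shift} holds for generic $(j',m',y)$, and suppose that the assertion fails for $X$ and $n$. Form a digraph on the finite subsets of $Z_i$, with an arc from $S_i(x)$ to $S_i(g_jx)$ for every $y\in X$ for which these sets differ. Its out-degrees are less than $n$, so it has a finite coloring as in Observation~\ref{obs:digraph}. Choose $X'\in\mU$ with $X'\subseteq P_i$ such that all sets $S_i(v)$ with $v\in X'$ have the same color.

For generic $(j',m',y)$, we have $y\in X$, and $x',g_{j'}x'$ are adjacent vertices of $X'$. So the two sets on the left of \eqref{eq:shift} are distinct and have the same color. By \eqref{eq:shift} they are joined by an arc, a contradiction.
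\end{proof}

We can now find the corona.

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
By (G1)--(G3), steadiness and Lemma~\ref{lem:induced}, we can fix indices $h,i,j,l,m$ and a set $Y\in\mU$ with the following properties. Lemma~\ref{lem:branch}(a) holds with $(l,m)$ in place of $(i,j)$, and Lemma~\ref{lem:branch}(b) holds for $(i,j,m)$. Also,
$$Z_i\subseteq P_h,\qquad Z_j\subseteq P_h\cap P_i,\qquad Z_m\subseteq P_i\cap P_j,\qquad Y\subseteq P_i\cap P_j\cap P_l\cap P_m;$$
in particular, $Z_i,Z_j,Z_m,Y$ are pairwise disjoint. Finally, for every $q\in Y$, the vertices
$$b=g_mq,\qquad a=g_ib,\qquad a'=g_jb,\qquad p'=g_ia'$$
satisfy:
\begin{itemize}
\item[(i)] $S_h(a)=S_h(a')$, and so $a,a'$ are non-adjacent;
\item[(ii)] $S_i(b)=S_i(g_lq)$ and $S_j(b)=S_j(g_lq)$; and
\item[(iii)] $q$ is non-adjacent to $a,a',p'$, and $b$ is non-adjacent to $p'$.
\end{itemize}
By (ii), the set $S_l(q)$ determines $S_i(b)$ and $S_j(b)$, and hence also $a,a',p'$.

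Let $n=s(\kappa+1)(2\kappa+1)$. Let $Y'$ be the set of $y\in Y$ for which there are $n$ vertices $q\in Y$ with $S_l(q)=S_l(y)$ and with the vertices $g_mq$ all distinct. By Lemma~\ref{lem:branch}(a), $Y\setminus Y'\notin\mU$, and so $Y'\in\mU$.

By Lemma~\ref{lem:branch}(b), there are $y_0,\ldots,y_{2\kappa}\in Y'$ such that the vertices $x_r=g_my_r$ have the same value of $S_i$, while the vertices $g_jx_r$ are distinct. Each $x_r$ has only $\kappa$ neighbors in $Z_j$. By averaging, we may assume that $g_jx_0$ is adjacent to at most $\kappa$ of $x_0,\ldots,x_{2\kappa}$. From now on, let $a,a',p'$ be the vertices determined by $S_l(y_0)$. Then $a'=g_jx_0$, so there is a set $A$ of $\kappa+1$ of the vertices $x_r$ that are non-adjacent to $a'$.

Consider $n$ vertices $q$ witnessing that $y_0\in Y'$. Each has only $\kappa$ neighbors in $Z_m$. So $s(2\kappa+1)$ of them are non-adjacent to the same vertex $p\in A$. Among these, draw an arc from $q$ to $q'\neq q$ if $q$ is adjacent to $g_mq'$. The out-degrees are at most $\kappa$, so by Observation~\ref{obs:digraph} we can choose $q_1,\ldots,q_s$ spanning no arc. Let $b_r=g_mq_r$ for each $r$. We check the remaining adjacencies.
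\begin{itemize}
\item The vertices $q_1,\ldots,q_s$ lie in $P_l$ and have the same value of $S_l$, so they are pairwise non-adjacent. They are non-adjacent to $a,a',p'$ by (iii), and to $p$ by their choice.
\item The vertices $b_1,\ldots,b_s,p$ lie in $P_i$ and have the same value of $S_i$, namely $S_i(x_0)$. So they are pairwise non-adjacent, all are adjacent to $a$, and by (iii) none is adjacent to $p'$.
\item The vertex $a'$ is adjacent to $b_1,\ldots,b_s,p'$, and not to $a$ or $p$. In particular, $p\notin\{b_1,\ldots,b_s\}$ and $p'\neq a$.
\item The vertices $a,p'$ both lie in $Z_i$, so they are non-adjacent.
\end{itemize}
Thus $\{a,a',b_1,\ldots,b_s\}$ induces $K_{2,s}$, and $p,p',q_1,\ldots,q_s$ extend it to an induced $K_{2,s}^\circ$ in $G$. This contradiction proves the theorem.
\end{proof}

\section{Coronas}\label{sec:coronas}

We turn to $t$-sparse graphs, where pendant vertices are much easier to find. Let $H^{(0)}=H$ and $H^{(r+1)}=(H^{(r)})^\circ$. Building a rooted tree $T$ from its root one leaf at a time, we see that $H$ extends to an induced $H\circ T$ inside $H^{(r)}$ for $r=|V(T)|-1$. We will prove:

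\begin{theorem}\label{thm:sparse}
Let $c,d,h,t\in\NN$, let $T$ be a rooted tree, and let $G$ be a $t$-sparse graph.
\begin{itemize}
\item[(a)] If $\chi(G)$ is sufficiently large, then $G$ has an induced subgraph $L$ with $\chi(L)>c$ such that every induced subgraph $H$ of $L$ on at most $h$ vertices extends to an induced $H\circ T$ in $G$.
\item[(b)] If the average degree of $G$ is sufficiently large, then $G$ has an induced $H\circ T$ for some graph $H$ of minimum degree at least $d$ and girth at least six.
\end{itemize}
\end{theorem}

For (b) we need the following, which is obtained by applying the main results of \cite{KLST} and \cite{McCarty} in turn.

\begin{theorem}[Kwan, Letzter, Sudakov and Tran \cite{KLST}; McCarty \cite{McCarty}]\label{thm:c4free}
For all $d,t\in\NN$, every $t$-sparse graph of sufficiently large average degree has an induced bipartite subgraph with no $4$-cycle and minimum degree at least $d$.
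\end{theorem}

In such a subgraph, we can attach pendant vertices to one side at a time.

\begin{lemma}\label{lem:oneside}
Let $d\geq2$, and let $G$ be a graph with bipartition $(A,B)$, no $4$-cycle, and minimum degree at least $\Delta=d(2^{d^2}+1)$. Then $G$ has an induced subgraph $H$ of minimum degree at least $d/2$ such that every $a\in H\cap A$ has a neighbor outside $H$ whose only neighbor in $H$ is $a$.
\end{lemma}

\begin{proof}
Choose $A_0\subseteq A$ minimal such that every vertex of $B$ has at least $d$ neighbors in $A_0$. Then each $a\in A_0$ has a neighbor $z_a$ with exactly $d$ neighbors in $A_0$. Call the edges $az_a$ \emph{special}, and the other edges between $A_0$ and $B$ \emph{ordinary}. A vertex of $B$ is \emph{good} if it meets at least $d$ ordinary edges. Every other vertex of $B$ meets a special edge, so there are at most $|A_0|$ of those. Hence at least $(\Delta-d)|A_0|$ ordinary edges have a good end.

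Select each vertex of $A_0$ independently with probability $1/2$. Let $S$ be the set of selected vertices $a$ such that $z_a$ has no other selected neighbor, and let $B'$ be the set of vertices with at least $d$ neighbors in $S$. Let $a_1b$ be an ordinary edge with $b$ good, and choose further ordinary edges $a_2b,\ldots,a_db$. Since there is no $4$-cycle, $z_{a_r}$ is non-adjacent to $a_{r'}$ for $r\neq r'$. The vertices $z_{a_1},\ldots,z_{a_d}$ have at most $d^2$ neighbors in $A_0$ altogether. With probability at least $2^{-d^2}$, the selected ones among these are exactly $a_1,\ldots,a_d$, and then $a_1\in S$ and $b\in B'$.

So for some outcome, there are at least $d|A_0|\geq d|S|$ edges between $S$ and $B'$. There are also at least $d|B'|$ such edges. Thus $S\cup B'$ is non-empty with average degree at least $d$, and it has an induced subgraph $H$ of minimum degree at least $d/2$. For $a\in H\cap A$, the vertex $z_a$ has only one neighbor in $S$, so it is as required.
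\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
We first treat the case $T=K_2$, where $H\circ T=H^\circ$.

The argument for (a) is a variant of the one for induced trees in \cite{KP}. Let $M=m(h,t)+ht$. The vertices of degree less than $M$ can be colored with $M$ colors. For every other vertex $v$, fix $J(v)\subseteq N(v)$ with $|J(v)|=M$. Among these vertices, draw an arc from $v$ to $u\neq v$ if $u\in J(v)$ or $u$ has at least $t$ neighbors in $J(v)$. Since $G$ is $t$-sparse, all out-degrees are at most $M+t\binom Mt$. By Observation~\ref{obs:digraph}, if $\chi(G)$ is large enough, then some set $L$ of these vertices spans no arc and has $\chi(L)>c$. Let $H\subseteq L$ with $|H|\leq h$. For each $v\in H$, the set $J(v)$ is disjoint from $H$, and at least $m(h,t)$ of its vertices have no neighbor in $H$ other than $v$. By Observation~\ref{obs:transversal}, $H$ extends to an induced $H^\circ$.

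For (b), by Theorem~\ref{thm:c4free} we may assume that $G$ has a bipartition $(A,B)$, no $4$-cycle, and large minimum degree. Apply Lemma~\ref{lem:oneside} to obtain $H_1$, still of large minimum degree. Apply it again to $H_1$, with the sides exchanged, to obtain $H$ of minimum degree at least $d$. The first application gives pendant vertices for $H\cap A$, which lie in $B$ and have only one neighbor in $H_1$. The second gives pendant vertices for $H\cap B$, which lie in $(H_1\cap A)\setminus H$. Together they form a stable set, so we have an induced $H^\circ$.

For general $T$, let $r=|V(T)|-1$. For (a), apply the case above $r$ times, with $2^rh$ in place of $h$, to obtain $G=L_0\supseteq\cdots\supseteq L_r=L$. Every $H\subseteq L_r$ with $|H|\leq h$ extends to an induced $H^{(1)}$ in $L_{r-1}$, then to an induced $H^{(2)}$ in $L_{r-2}$, and so on. For (b), we find an induced $H^{(r)}$ by induction on $r$, the case $r=0$ being Theorem~\ref{thm:c4free}. Take an induced $F^\circ$ where $F$ has large minimum degree, find an induced $H^{(r-1)}$ in $F$, and add its pendant vertices from $F^\circ$.
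\end{proof}

\section{Final assembly}\label{sec:end}

We need one more result from the literature.

\begin{theorem}[K\"uhn and Osthus \cite{KO}]\label{thm:KO}
For every graph $F$ and every $t\in\NN$, every $t$-sparse graph of sufficiently large average degree has an induced subgraph that is a subdivision of $F$.
\end{theorem}

Here is the main result once more.

\begin{mainagain}
\mainstatement
\end{mainagain}

\begin{proof}
Let $\mC_k$ be the class of graphs in $\mC$ with clique number at most $k$. Choose $k$ minimum such that $\mC_k$ has unbounded chromatic number; then $k\geq2$. In a member of $\mC_k$, every neighborhood induces a member of $\mC_{k-1}$, and so has bounded chromatic number. By Theorem~\ref{thm:tame}, $\mC_k$ is not tame, and (a) follows.

Part (b) follows from (a) and Theorem~\ref{thm:sparse}(a). Every graph of large chromatic number has an induced subgraph of large minimum degree, so (c) follows from (a) and Theorem~\ref{thm:sparse}(b).
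\end{proof}

\begin{proof}[Proofs of Theorem~\ref{thm:headline} and Corollaries~\ref{cor:girth} and~\ref{cor:subdivision}]
For Theorem~\ref{thm:headline}, let $\mC$ be the class of $4$-sun-free graphs all of whose $C_4$-free induced subgraphs are $c$-colorable. This class is hereditary, and it violates Theorem~\ref{thm:main}(b) for $s=2$, $h=4$ and $T=K_2$. So it is $\chi$-bounded. Corollary~\ref{cor:girth} is proved in the same way, with $h=g$. By Theorem~\ref{thm:KO}, the class in Corollary~\ref{cor:subdivision} violates Theorem~\ref{thm:main}(c) for large $d$, so it too is $\chi$-bounded.
\end{proof}

It remains to show that $K_{2,s}$ cannot be replaced by $K_{3,3}$. We use a version of the shift graphs of Erd\H{o}s and Hajnal (see \cite{survey}) in which sequences of all lengths are allowed.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The vertices of $G_n$ are the non-empty strictly increasing sequences with terms in $\{1,\ldots,n\}$. There is an edge, directed from $u$ to $v$, whenever $v$ is a prefix of the sequence obtained from $u$ by deleting its first term. We take the class of all induced subgraphs of the graphs $G_n$.

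First terms increase along directed edges, so the orientation is acyclic. The out-neighbors of a vertex have the same first term, so $G_n$ is triangle-free. They also form a chain in the prefix order. Moreover, if $v$ is a prefix of $w$, then every in-neighbor of $w$ is an in-neighbor of $v$, and every out-neighbor of $v$ is an out-neighbor of $w$.

Color the vertices of $G_n$ with $c$ colors. For large $n$, Ramsey's theorem gives a set of $c+1$ integers such that the color of a sequence from this set depends only on its length. Two lengths $r<r'\leq c+1$ have the same color. A sequence of length $r'$ from this set has an out-neighbor of length $r$, so the coloring is not proper. Hence $\chi(G_n)$ is unbounded.

Let $L$ be a $t$-sparse induced subgraph of $G_n$, and let $B$ be the set of its vertices with at least $t$ in-neighbors in $L$. No vertex has $t$ out-neighbors in $B$, since they would be complete to the in-neighbors of the longest one. So $B$ has all out-degrees less than $t$, and $L\setminus B$ has all in-degrees less than $t$. Both are $t$-colorable because the orientation is acyclic, and $\chi(L)\leq2t$.

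Finally, let $H$ be an induced subgraph of $G_n$ of minimum degree at least three. A vertex of $H$ with no in-neighbor in $H$ has three out-neighbors $v,w,x\in H$, where $v$ is a prefix of $w$ and $w$ is a prefix of $x$. Every neighbor of $w$ in $G_n$ is adjacent to $v$ or to $x$. So $H$ does not extend to an induced $H^\circ$.
\end{proof}

\end{document}
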